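\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\title{\bf The minimum distance of products of random codes over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\fq{{\mathbb F}_q}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\dgv{\delta_{\rm GV}}
\def\Dgv{d_{\rm GV}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\bias}{bias}

\begin{document}
\maketitle

\begin{abstract}
The relative minimum distance of componentwise products and powers of random linear codes is determined. They lie on the Gilbert--Varshamov bound exactly when their rate reaches an explicit threshold. This solves a problem of Randriambololona.
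\end{abstract}

\section{Introduction}

Let $C$ and $C'$ be linear codes of length $n$ over the finite field $\fq$. Their product $C*C'$ is the code spanned by the words $(c_1c'_1,\ldots,c_nc'_n)$ with $c\in C$ and $c'\in C'$. The product of $t$ copies of $C$ is the power $C^{*t}$. Products of codes occur in the decoding of algebraic-geometric codes, in secret sharing and in the analysis of code-based cryptosystems; a survey is \cite{R-survey}.

A random $[n,k]$ code is the row space of a uniformly chosen $k\times n$ matrix over $\fq$. Such a code lies on the Gilbert--Varshamov bound, briefly the GV bound; see \cite{HHLT} for the distribution of its minimum distance. For products of random codes, earlier work deals with the dimension in the following cases:
\begin{itemize}
\item[(A)] the square of a random code, see Cascudo, Cramer, Mirandola and Z\'emor \cite{CCMZ};
\item[(B)] the product of two random codes, see Randriambololona \cite{R-rank} and Dinesen, Freij-Hollanti, Hollanti, Jany and Ravagnani \cite{DFHJR};
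\item[(C)] higher powers of a binary random code, in the equivalent language of Reed--Muller codes under random erasures, see Abbe, Shpilka and Wigderson \cite{ASW}.
\end{itemize}
Randriambololona \cite[Problem 24]{R-rank} asked whether the product of two random codes, and the square and the higher powers of a random code, lie on the GV bound.

The question is answered here for every $q$. Consider any fixed product of powers of independent random codes whose dimensions tend to infinity. If its rate tends to $R<1$, then its relative distance tends to the smaller of the GV distance $\dgv(R)$ and an explicit constant $\theta$, see Theorem \ref{main}. So the answer is affirmative from a threshold rate on, and negative below it. For $q=2$ the threshold is about $0.189$ for squares and for products of two codes, and about $0.456$ for cubes.

More is true when the dimensions grow faster than $\log n$, which is automatic for powers of positive rate. Above the threshold, the minimum distance then differs from the GV distance by an amount bounded in probability. Moreover, the dual of the product reaches the GV bound at every rate between $0$ and $1$. The last section treats the product of two codes one of which has bounded dimension; there a different formula holds, and the GV bound is missed.

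The proofs separate the few strongly biased polynomials from the others. That such polynomials are few is known from work on the weight distribution of Reed--Muller codes, see Kaufman, Lovett and Porat \cite{KLP} and \cite{ASW} for $q=2$. We prove the version needed here, for arbitrary fields and several blocks of variables, using the bias of multilinear forms as in Gowers and Wolf \cite{GW}. The principle that a randomly punctured code of small bias behaves like a random linear code was developed by Guruswami and Mosheiff \cite{GM}. The codes punctured below do not have small bias, and this is the source of the threshold.

\section{Products as evaluation codes}\label{eval}

Fix a prime power $q$ and positive integers $t_1,\ldots,t_m$ with sum $t\ge 2$. Implied constants may depend on these data. For independent random $[n,k_i]$ codes $C_i$, put
$$\cP=C_1^{*t_1}*\cdots *C_m^{*t_m},\qquad \kappa=\min_i k_i .$$
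We always assume $\kappa>t$.

Let $\Omega=\fq^{k_1}\oplus\cdots\oplus\fq^{k_m}$. Let $\cV$ be the space of functions $\Omega\to\fq$ given by polynomials which are homogeneous of degree $t_i$ in the $i$-th block of variables for each $i$, and let $K=\dim\cV$. The columns of the $m$ generator matrices form $n$ independent uniform points $x_1,\ldots,x_n$ of $\Omega$, and $\cP$ is the image of
$$\ev:\cV\to\fq^n,\qquad f\mapsto (f(x_1),\ldots,f(x_n)).$$
There are $K_1=\prod\binom{k_i+t_i-1}{t_i}$ monomials of the above multidegree. Of these, $K_0=\prod\binom{k_i}{t_i}$ are square-free, and the square-free ones are linearly independent as functions. Hence, with $L=\prod k_i^{t_i}$,
\begin{equation}\label{dims}
K_0\le K\le K_1,\qquad L=O(K),\qquad K_1-K_0=O(L/\kappa).
\end{equation}

For $f\in\cV$, let $\omega(f)$ be the proportion of points of $\Omega$ at which $f\ne0$. For $u\ge1$, write $u-1=a(q-1)+b$ with $0\le b<q-1$, and put
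$$\theta_q(u)=\frac{(q-1)(q-b)}{q^{a+2}}.$$
By a theorem of S{\o}rensen \cite{So}, the projective Reed--Muller code of order $u\le (k-1)(q-1)$ on ${\rm PG}(k-1,q)$ has minimum distance $(q-b)q^{k-2-a}$. Each projective point accounts for $q-1$ vectors, and minimum distances multiply under tensor products. Therefore
\begin{equation}\label{theta}
\min_{f\in\cV\setminus\{0\}}\omega(f)=\theta,\qquad\text{where}\quad \theta=\prod_{i=1}^m\theta_q(t_i)<1-\frac1q .
\end{equation}

Two counting lemmas are required. Let $\psi$ be a non-trivial additive character of $\fq$. For a multilinear form $T$ on $U_1\times\cdots\times U_t$, the mean of $\psi(T(h_1,\ldots,h_t))$ is denoted by $\bias(T)$. It equals the probability that the linear form $T(h_1,\ldots,h_{t-1},\cdot\,)$ is zero, so it lies in $[0,1]$.

\begin{lemma}\label{multi}
For each $t\ge2$ there is a constant $c_t$ with the following property. Let $U_1,\ldots,U_t$ have dimensions $1\le u_1\le\cdots\le u_t$ with product $L$, and let $s\ge0$. Then at most $q^{c_t(s+1)L/u_1}$ multilinear forms on $U_1\times\cdots\times U_t$ have bias at least $q^{-s}$.
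\end{lemma}

\begin{proof}
A bilinear form of rank $r$ has bias $q^{-r}$, and at most $q^{s(u_1+u_2)}$ bilinear forms have rank at most $s$. So we may take $c_2=2$.

Let $t\ge3$ and $\bias(T)\ge q^{-s}$. Let $S$ be the set of those $h\in U_1$ for which the slice $T(h,\cdot,\ldots,\cdot)$ has bias at least $q^{-s-1}$. Since $\bias(T)$ is the mean of the biases of the slices, the density of $S$ is at least $q^{-s}-q^{-s-1}\ge q^{-s-1}$. Thus $S$ spans a subspace of codimension at most $j=\min\{u_1,\lfloor s\rfloor+1\}$, and $U_1$ has a basis whose first $u_1-j$ members lie in $S$. The form $T$ is determined by this basis and the corresponding slices. By induction, the logarithm to base $q$ of the number of possibilities is at most
$$u_1^2+u_1c_{t-1}(s+2)\frac{L}{u_1u_2}+(s+1)\frac{L}{u_1}.$$
As $u_1^3\le L$ and $u_1\le u_2$, we may take $c_t=2c_{t-1}+2$.
\end{proof}

For $s\ge0$, and with $x$ uniform in $\Omega$, define
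$$B_s=\{f\in\cV : |\E\,\psi(\lambda f(x))|\ge q^{-s}\ \text{for some }\lambda\in\fq^*\}.$$
This set contains $0$ and is closed under multiplication by scalars.

\begin{lemma}\label{few}
$\log_q|B_s|=O((s+1)K/\kappa)$.
\end{lemma}

\begin{proof}
For $g:\Omega\to\fq$ put $\Delta_hg(x)=g(x+h)-g(x)$. If $h$ is uniform in a subspace of $\Omega$, the Cauchy--Schwarz inequality gives
$$|\E_x\psi(g(x))|^2=|\E_x\E_h\psi(g(x+h))|^2\le\E_x|\E_h\psi(g(x+h))|^2=\E_h\E_x\psi(\Delta_hg(x)).$$
Let $U_1,\ldots,U_t$ be the summands of $\Omega$, the $i$-th summand being listed $t_i$ times. Applying the inequality $t$ times, together with convexity, we get
\begin{equation}\label{weyl}
|\E_x\psi(g(x))|^{2^t}\le\E_{h_1\in U_1}\cdots\E_{h_t\in U_t}\E_x\,\psi(\Delta_{h_1}\cdots\Delta_{h_t}g(x)).
\end{equation}

Now let $g\in\cV$ be given by a polynomial $F$ of multidegree $(t_1,\ldots,t_m)$. The $t$-fold difference of a monomial $X_{a_1}\cdots X_{a_t}$ is the permanent of the matrix $((h_i)_{a_j})$. Hence $T_F=\Delta_{h_1}\cdots\Delta_{h_t}F$ does not depend on $x$ and is multilinear on $U_1\times\cdots\times U_t$. Furthermore, the coefficient in $F$ of each square-free monomial is a value of $T_F$ at standard basis vectors. So $F$ is determined by $T_F$ and $K_1-K_0$ further coefficients.

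If $|\E\,\psi(g)|\ge q^{-s}$, then $\bias(T_F)\ge q^{-2^ts}$ by (\ref{weyl}). Taking $g=\lambda f$ and using Lemma \ref{multi},
$$\log_q|B_s|\le 1+c_t(2^ts+1)L/\kappa+K_1-K_0 .$$
It remains to apply (\ref{dims}).
\end{proof}

\section{The relative distance}\label{relative}

Let $H(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$. For $0\le R\le1$, let $\dgv(R)$ be the solution of $H(\delta)=1-R$ in $[0,1-1/q]$. The volume $V(n,w)=\sum_{i\le w}\binom ni(q-1)^i$ of a Hamming ball satisfies
\begin{equation}\label{vol}
q^{nH(w/n)}/(n+1)\le V(n,w)\le q^{nH(w/n)}
\end{equation}
for integers $0\le w\le(1-1/q)n$. We also use McDiarmid's inequality \cite{McD}. If $Y$ is a function of $n$ independent random variables which changes by at most $1$ when one variable is changed, then for $\eta>0$
\begin{equation}\label{mcd}
\Prob(Y\ge\E Y+\eta n)\le e^{-2\eta^2n},\qquad \Prob(Y\le\E Y-\eta n)\le e^{-2\eta^2n}.
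\end{equation}

In this and the next two sections, the $k_i$ vary with $n\to\infty$ in such a way that
$$\kappa\to\infty,\qquad K/n\to R<\infty .$$
An event holds with high probability if its probability tends to $1$. The minimum distance of a code $C$ is denoted by $d(C)$.

\begin{theorem}\label{main}
Let $0\le R<1$. Then $\dim\cP=K$ with high probability, and
$$d(\cP)/n\longrightarrow\min\{\dgv(R),\theta\}$$
in probability. In particular, $\cP$ lies on the GV bound if and only if $R\ge1-H(\theta)$.
\end{theorem}

The proof rests on three lemmas. Choose $s\to\infty$ with $s=o(\kappa)$, and put $\varepsilon=q^{-s}$ and $B=B_s$. By Lemma \ref{few},
\begin{equation}\label{small}
\varepsilon\to0,\qquad |B|=q^{o(K)}=q^{o(n)}.
\end{equation}
Further, put
$$D=\min_{f\in\cV\setminus\{0\}}\wt(\ev f),\qquad \mu_w=q^{K-n}V(n,w).$$
Whenever $D>0$, we have $\dim\cP=K$ and $d(\cP)=D$.

\begin{lemma}\label{biased}
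Fix $\eta>0$. With high probability, $\wt(\ev f)>(\theta-\eta)n$ for all $f\in B\setminus\{0\}$, and $D\le(\theta+\eta)n$.
\end{lemma}

\begin{proof}
The mean of $\wt(\ev f)$ is $\omega(f)n$. By (\ref{theta}) and (\ref{mcd}), the first statement fails with probability at most $|B|e^{-2\eta^2n}=o(1)$. For the second, apply (\ref{mcd}) to one function with $\omega(f)=\theta$.
\end{proof}

\begin{lemma}\label{first}
The probability that $\wt(\ev f)\le w$ for some $f\in\cV\setminus B$ is at most $(1+q\varepsilon)^n\mu_w$.
\end{lemma}

\begin{proof}
For $a\in\fq$ we have $\Prob(f(x)=a)=q^{-1}\sum_{\lambda}\psi(-\lambda a)\,\E\,\psi(\lambda f(x))$. Hence, for $f\notin B$,
\begin{equation}\label{unif}
q^{-1}(1-q\varepsilon)\le\Prob(f(x)=a)\le q^{-1}(1+q\varepsilon).
\end{equation}
So $\ev f$ equals a given word with probability at most $q^{-n}(1+q\varepsilon)^n$. Now sum over $f$ and over the words of weight at most $w$.
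\end{proof}

\begin{lemma}\label{second}
Fix $\delta_0<1-1/q$. Uniformly for integers $0\le w\le\delta_0n$,
$$\Prob(D\le w)\ge(1-o(1))\,\frac{(1-q\varepsilon)^{2n}}{(1+q^2\varepsilon)^n}\cdot\frac{\mu_w}{\mu_w+q}.$$
\end{lemma}

\begin{proof}
Let $A=\cV\setminus(B+B)$. Then $A\cap B=\emptyset$, and $|A|=(1-o(1))q^K$ by (\ref{small}). Let $Z$ be the number of $f\in A$ with $\wt(\ev f)\le w$. From (\ref{unif}),
\begin{equation}\label{EZ}
(1-o(1))(1-q\varepsilon)^n\mu_w\le\E Z\le(1+q\varepsilon)^n\mu_w .
\end{equation}
To bound $\E Z^2$ we use the identity
\begin{equation}\label{joint}
\Prob(f(x)=a,\ g(x)=b)=q^{-2}\sum_{\lambda,\lambda'\in\fq}\psi(-\lambda a-\lambda' b)\,\E\,\psi(\lambda f(x)+\lambda' g(x)),
\end{equation}
and distinguish three kinds of pairs $(f,g)\in A\times A$. Write $\Lambda=(1+q^2\varepsilon)^n$.

The linearly dependent pairs contribute at most $(q-1)\E Z\le(q-1)\Lambda\mu_w$.

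If no non-trivial linear combination of $f$ and $g$ lies in $B$, then (\ref{joint}) is at most $q^{-2}(1+q^2\varepsilon)$. These pairs contribute at most $\Lambda\mu_w^2$.

For each remaining pair, some combination $\lambda f+\lambda'g$ lies in $B\setminus\{0\}$, and $\lambda\lambda'\ne0$ because $f,g\notin B$. So $g$ is a non-zero multiple of $f+h$ with $h\in B\setminus\{0\}$. Fix $f\in A$ and such an $h$. Since $f\notin B+B$, no combination $\lambda f+\lambda'h$ with $\lambda\ne0$ lies in $B$. Thus (\ref{joint}), applied to $f$ and $h$, gives
$$\Prob(f(x)=a,\ h(x)=b)\le q^{-1}(1+q^2\varepsilon)\nu(b),\qquad \nu(b)=\frac{\Prob(h(x)=b)+q\varepsilon}{1+q^2\varepsilon}.$$
Here $\nu$ is a probability distribution on $\fq$. Let $v$ be a word with independent coordinates of law $\nu$, and let $I(v)$ be the number of words $y$ with $\wt(y)\le w$ and $\wt(y+v)\le w$. Then
\begin{equation}\label{pair}
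\Prob\big(\wt(\ev f)\le w,\ \wt(\ev(f+h))\le w\big)\le\Lambda q^{-n}\,\E\, I(v).
\end{equation}
For large $n$, (\ref{theta}) yields $1-\nu(0)\ge3\theta/4$. By (\ref{mcd}), the event $\wt(v)<\theta n/2$ has probability at most $e^{-\theta^2n/8}$. On this event we use $I(v)\le V(n,w)$.

Suppose that $\wt(v)\ge\theta n/2$, and put $\delta=w/n$. Choose $y$ with independent coordinates, each taking every non-zero value with probability $\delta/(q-1)$. Every word of weight at most $w$ is chosen with probability at least $q^{-nH(\delta)}$. On the other hand,
$$\E\,\wt(y+v)=w+\wt(v)\Big(1-\frac{q\delta}{q-1}\Big)\ge w+\eta_0n,\qquad \eta_0=\frac\theta2\Big(1-\frac{q\delta_0}{q-1}\Big)>0 .$$
From (\ref{mcd}) and (\ref{vol}), $I(v)\le q^{nH(\delta)}e^{-2\eta_0^2n}\le(n+1)e^{-2\eta_0^2n}V(n,w)$.

Consequently $\E\,I(v)\le e^{-cn}V(n,w)$ for a constant $c>0$ and all large $n$. By (\ref{pair}) and (\ref{small}), the pairs of the third kind contribute at most $q|B|e^{-cn}\Lambda\mu_w\le\Lambda\mu_w$.

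Altogether $\E Z^2\le\Lambda(\mu_w^2+q\mu_w)$. Since $\Prob(D\le w)\ge\Prob(Z>0)\ge(\E Z)^2/\E Z^2$, the lemma follows from (\ref{EZ}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\min\{\dgv(R),\theta\}>0$. Fix $0<\eta<\delta$ and let $w=\lfloor(\delta-\eta)n\rfloor$. As $H(\delta-\eta)<1-R$, the number $\mu_w$ is exponentially small, whereas $(1+q\varepsilon)^n=e^{o(n)}$. By Lemmas \ref{biased} and \ref{first}, $D>w$ with high probability. In particular, $\dim\cP=K$ and $d(\cP)=D$.

If $\delta=\theta$, the upper bound is contained in Lemma \ref{biased}. Otherwise $\delta=\dgv(R)<\theta$. Take $\eta<\theta-\delta$ and $w=\lfloor(\delta+\eta)n\rfloor$. Now $\mu_w\to\infty$, and Lemma \ref{second} shows that $\Prob(D\le w)\ge e^{-o(n)}$. Changing one of the points $x_i$ changes $D$ by at most $1$, so (\ref{mcd}) applies to $D$. Its second inequality forces $\E D\le w+\eta n$ for large $n$. Its first inequality then gives $D\le(\delta+3\eta)n$ with high probability.
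\end{proof}

For the square of a random code, and for the product of two random codes, $\theta=(1-1/q)^2$. For the $t$-th power of a binary code, $\theta=2^{-t}$. Since $\theta_q(t)\to0$ as $t\to\infty$, unbounded exponents are also settled.

\begin{proposition}
Let $C$ be a random $[n,k]$ code. If $n$, $k$ and $u$ all tend to infinity, then $d(C^{*u})/n\to0$ in probability.
\end{proposition}

\begin{proof}
If a word of $C^{*j}$ is non-zero at some position, then so is some word of $C$. Multiplying the two words shows that $d(C^{*(j+1)})\le d(C^{*j})$. For fixed $t$, (\ref{theta}) and (\ref{mcd}) provide, with high probability, a non-zero word of $C^{*t}$ of weight at most $2\theta_q(t)n$. Now let $t$ be large.
\end{proof}

\section{The minimum distance above the threshold}\label{fine}

In this and the next section, assume in addition that $\kappa/\log n\to\infty$. For $m=1$ and $R>0$ this is automatic, as $n=O(\kappa^t)$. We may then choose $s=2\log_qn$, so that
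\begin{equation}\label{eps}
\varepsilon n\to0 .
\end{equation}
Let $\Dgv(n,K)$ be the least $w$ with $V(n,w)\ge q^{n-K}$. By (\ref{vol}), $\Dgv(n,K)/n\to\dgv(R)$ for $0<R<1$.

Consecutive terms of the sum $V(n,w)$ have ratio $(n-i)(q-1)/(i+1)$. So for each $\delta_0<1-1/q$ there is $\gamma>1$ such that, for large $n$,
\begin{equation}\label{growth}
V(n,w+1)\ge\gamma V(n,w)\qquad(0\le w\le\delta_0n).
\end{equation}

\begin{theorem}\label{sharp}
Let $1-H(\theta)<R<1$. There is $\gamma>1$ such that, for every fixed integer $j\ge0$,
$$\Prob\big(|d(\cP)-\Dgv(n,K)|>j\big)\le(q+1)\gamma^{-j}+o(1).$$
\end{theorem}

\begin{proof}
Put $d_0=\Dgv(n,K)$, and choose $\delta_0$ with $\dgv(R)<\delta_0<\theta$. We have $\mu_{d_0-1}<1\le\mu_{d_0}$. By (\ref{growth}),
$$\mu_{d_0-1-j}\le\gamma^{-j},\qquad \mu_{d_0+j}\ge\gamma^j$$
for large $n$. Lemmas \ref{biased} and \ref{first}, together with (\ref{eps}), give $\Prob(D<d_0-j)\le\gamma^{-j}+o(1)$. Lemma \ref{second} and (\ref{eps}) give $\Prob(D>d_0+j)\le q\gamma^{-j}+o(1)$. Finally, $D=d(\cP)$ with high probability.
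\end{proof}

\section{The dual code}\label{dual}

No threshold occurs for the dual code $\cP^\perp$. Some growth condition on $\kappa$ is necessary here: if $nq^{-\kappa}\to\infty$, then one of the generator matrices has a zero column with high probability, whence $d(\cP^\perp)=1$.

\begin{lemma}\label{dualcount}
Let $R>0$. Uniformly for $W\le n$, the expected number of non-zero words of $\cP^\perp$ of weight at most $W$ is at most $(1+o(1))q^{-K}V(n,W)+o(1)$.
\end{lemma}

\begin{proof}
By the orthogonality of characters, a word $y$ lies in $\cP^\perp$ with probability $q^{-K}\sum_{f\in\cV}\prod_i\E\,\psi(y_if(x))$. So the expected number in question is
\begin{equation}\label{mw}
q^{-K}\sum_{f\in\cV}\sum_{w=1}^W\binom nw(q-1)^w\beta(f)^w,
\end{equation}
where
$$\beta(f)=\frac1{q-1}\sum_{\lambda\ne0}\E\,\psi(\lambda f(x))=1-\frac{q\,\omega(f)}{q-1}.$$

There is a constant $\rho<1$ such that $|\beta(f)|\le\rho$ for all $f\ne0$. Indeed, $-1/(q-1)\le\beta(f)\le1-\theta$, and this suffices for $q>2$. For $q=2$, the function $1+f$ has degree at most $t$ and is non-zero at the origin. The binary Reed--Muller code of order $t$ has relative distance $2^{-t}$, so $\omega(f)\le1-2^{-t}$ and $\beta(f)\ge-1+2^{1-t}$.

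The function $f=0$ contributes at most $q^{-K}V(n,W)$ to (\ref{mw}). For $f\notin B$ we have $|\beta(f)|\le\varepsilon$, and these functions contribute at most $(1+q\varepsilon)^n-1=o(1)$. Lastly, fix $0<\eta<1-1/q$ with $H(\eta)<R$. Splitting the inner sum at $w=\eta n$, we see that $B\setminus\{0\}$ contributes at most
$$|B|\,q^{nH(\eta)-K}+|B|\,\rho^{\eta n}q^{-K}V(n,W).$$
By (\ref{small}), the first term is $o(1)$ and the second is $o(q^{-K}V(n,W))$.
\end{proof}

\begin{theorem}\label{dualth}
If $0<R<1$, there is $\gamma>1$ such that, for every fixed integer $j\ge0$,
$$\Prob\big(d(\cP^\perp)<\Dgv(n,n-K)-j\big)\le\gamma^{-j}+o(1).$$
If $R>1$, then $\cP=\fq^n$ with high probability.
\end{theorem}

\begin{proof}
For $R<1$, the ratio $\Dgv(n,n-K)/n$ tends to $\dgv(1-R)<1-1/q$. By (\ref{growth}), the integer $W=\Dgv(n,n-K)-1-j$ satisfies $q^{-K}V(n,W)\le\gamma^{-j}$, and Lemma \ref{dualcount} applies. For $R>1$, the same lemma with $W=n$ shows that $\cP^\perp=0$ with high probability.
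\end{proof}

\section{Products with a factor of bounded dimension}

It remains to consider $\cP=C*C'$ for independent random $[n,k]$ and $[n,l]$ codes, where $k$ is fixed and $kl/n\to R>0$. Put $\pi_r=1-q^{-r}$. About $q^{-k}n$ columns of the generator matrix of $C$ vanish, so the rate of $\cP$ is at most $\pi_k+o(1)$. We therefore assume $R<\pi_k$. As $r/\pi_r$ increases with $r$, the numbers
$$\delta_r=\dgv\Big(\frac{rR}{k\pi_r}\Big)\qquad(1\le r\le k)$$
are defined and lie strictly between $0$ and $1-1/q$.

\begin{theorem}\label{bounded}
With high probability $\dim\cP=kl$, and
$$d(\cP)/n\longrightarrow\min_{1\le r\le k}\pi_r\delta_r$$
in probability. This limit is smaller than $\dgv(R)$.
\end{theorem}

\begin{proof}
Let $p_i\in\fq^k$ and $y_i\in\fq^l$ be the columns of the two generator matrices. With high probability, every vector of $\fq^k$ occurs $q^{-k}n+O(n^{2/3})$ times among the $p_i$. Fix such a sequence $(p_i)$; all probabilities below refer to the $y_i$.

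A bilinear form of rank $r$ can be written as $f(p,y)=\langle Ap,My\rangle$ with surjective linear maps $A:\fq^k\to\fq^r$ and $M:\fq^l\to\fq^r$. The word $\ev f$ vanishes where $Ap_i=0$. Its other $(\pi_r+o(1))n$ coordinates are independent and uniform. There are at most $q^{r(k+l)}=q^{(rR/k+o(1))n}$ forms of rank $r$, and $rR/k=\pi_r(1-H(\delta_r))$. Fix $\delta<\delta_r$. By (\ref{vol}) and the union bound, with high probability no form of rank $r$ gives a word of weight at most $\pi_r\delta n$. This proves the lower bound and the statement on the dimension.

For the upper bound, fix $r$, a surjective map $A$, and $\delta$ with $\delta_r<\delta<1-1/q$. Put
$$\tau=\pi_r(1-H(\delta))<rR/k .$$
For $u\in\fq^r\setminus\{0\}$, the set $I_u=\{i:Ap_i=u\}$ has size $(q^{-r}+o(1))n$. For surjective $M$, let $E_{M,u}$ be the event that $(\langle u,My_i\rangle)_{i\in I_u}$ has weight at most $\delta|I_u|$. Its probability does not depend on $M$, and by (\ref{vol}) it equals $q^{-\tau n/(q^r-1)+o(n)}$. Let $E_M=\bigcap_uE_{M,u}$, and let $\alpha>0$ be the common probability of these events.

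Suppose that the row spaces of $M$ and $M'$ meet in dimension $j$. The linear forms $\langle u,M\,\cdot\,\rangle$ and $\langle u,M'\,\cdot\,\rangle$ are proportional for at most $q^j-1$ non-zero vectors $u$. For every other $u$, the events $E_{M,u}$ and $E_{M',u}$ are independent. Since the sets $I_u$ are disjoint, $\Prob(E_M\cap E_{M'})=\alpha^2$ for $j=0$. For $j\ge1$, the convexity inequality $(q^j-1)/(q^r-1)\le j/r$ gives
$$\Prob(E_M\cap E_{M'})\le\alpha^2q^{j\tau n/r+o(n)} .$$
For given $M$ and $j$, the proportion of such $M'$ among the surjective maps is $O(q^{-jl})$, because $j$ independent combinations of the rows of $M'$ must lie in a set of size $q^r$. So the number $Z$ of those $M$ for which $E_M$ occurs satisfies
$$\frac{\E Z^2}{(\E Z)^2}\le1+\sum_{j=1}^rq^{-jn(R/k-\tau/r)+o(n)}=1+o(1).$$
Hence $Z>0$ with high probability, and $\cP$ contains a non-zero word of weight at most $(\pi_r\delta+o(1))n$. Letting $\delta$ decrease to $\delta_r$ proves the upper bound.

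Finally, $\pi_k\delta_k<\dgv(R/\pi_k)<\dgv(R)$.
\end{proof}

\end{document}
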